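# CART AND THE DIFFERENTIATION OF INTEGRALS: SHARP CONDITIONS FOR ALMOST SURE CONSISTENCY

Claude

*Autonomous unpublished manuscript*

Olshen showed that a tree-structured regression estimate can diverge almost surely although its cells shrink and hold many observations. His partitions are built for the purpose from the regression function. This paper shows that the greedy CART algorithm itself fails in this way, in every dimension $d\ge2$ and for every nondecreasing minimum leaf size $k_N$ with $\log N\ll k_N\ll N$. The design is uniform, and the regression function can be taken in any Orlicz class not contained in $L\log^{d-1}L$. This is optimal: for leaf sizes such as $N^\alpha$, responses in $L\log^{d-1}L$ and shrinking cells imply almost sure consistency. For partitions with no upper bound on leaf size, the exact condition is instead $L\log^dL$. In classification, CART can be Bayes-risk consistent while its predicted label converges with probability zero. There $L\log^{d-1}L$ is the exact condition on the design density.

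*AMS subject classifications.* 62G08, 62G20, 28A15, 42B25.

*Key words and phrases.* CART, almost sure consistency, strong maximal function, differentiation of integrals.

## 1. Introduction

A regression tree divides the feature space into boxes and averages the responses in each. The usual way to grow one is the greedy CART algorithm of Breiman, Friedman, Olshen and Stone [3]. If the boxes shrink and each holds many more than $\log N$ of the $N$ observations, such rules are consistent in mean under suitable moment conditions; see [3, Chapter 12] and [10]. Gordon and Olshen [8] asked whether conditions of this kind give almost sure convergence at the test point.

Olshen [11, Theorem 1.2] showed that they do not. He found an integrable regression function on the unit square, and tree partitions of vanishing mesh, for which the variance term tends to 0 almost surely while the bias term almost surely does not. His partitions are nonrandom and tailored to the regression function, and each stays in use until the sample is large enough for the next. This leaves open whether CART, which chooses its own partitions, can behave in the same way. We show that it can, and we find how much integrability prevents it.

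Later work on pointwise behavior concerns other regimes. The inconsistency found by Cattaneo, Klusowski and Tian [4] comes from leaves with few observations, which are excluded here. The positive results of [1], [2] and [14] assume smoothness or higher moments, together with shape regularity, honesty and sufficient impurity decrease, respectively. When boxes may be chosen freely, the role of $L\log^{d-1}L$ is classical [9, 12]. The difficulty here is to make the greedy rule choose the bad boxes.

The rest of this section gives terminology and results. Section 2 studies greedy cuts and contains the basic construction. Section 3 transfers it to samples, and Section 4 proves the theorems.

Let $d\ge2$ and $\mathcal U=(0,1]^d$, and let $\lambda$ be Lebesgue measure. A *box* is a product of intervals. Let $(X,Y),(X_1,Y_1),\dots$ be i.i.d., where $X$ has a density on $\mathcal U$ and $E|Y|<\infty$. Put
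$$h(x)=E(Y\mid X=x),\qquad F(B)=P(X\in B),\qquad \mu(B)=E\,Y1_B(X).$$
Let $\hat F_N$ and $\hat\mu_N$ be the empirical versions based on $N$ observations. If $Q^{(N)}$ is a partition into boxes, $\|Q^{(N)}\|$ is their largest diameter and $B^{(N)}(x)$ is the box containing $x$. With $B=B^{(N)}(x)$, define
$$\hat h_N(x)=\hat\mu_N(B)/\hat F_N(B),\qquad h_N(x)=\mu(B)/F(B).\tag{1.1}$$
Thus $\hat h_N-h_N$ is the variance term and $h_N-h$ is the bias term.

DEFINITION. A *cut* divides a box into two *children* by a hyperplane perpendicular to an axis. It is *admissible* if each child holds at least $k_N$ observations. *CART* starts from $\mathcal U$ and divides each node by an admissible cut that minimizes the residual sum of squares, until no admissible cut remains. Ties, and the position of a cut between neighboring observations, may be settled in any measurable way.

The leaves hold between $k_N$ and $2k_N-1$ observations. For $Y\in\{0,1\}$ the criterion is equivalent to the Gini criterion. We always assume that
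$$k_N\text{ is nondecreasing},\qquad k_N/\log N\to\infty,\qquad k_N/N\to0.\tag{1.2}$$
Some statements about unbounded responses also use
$$\liminf k_{2N}/k_N>1.\tag{1.3}$$
This holds for every regularly varying sequence of positive index. Write $f\in L\log^\beta L$ if $|f|\log^\beta(e+|f|)$ is integrable. Fix any nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ with
$$\liminf_{t\to\infty}\frac{\Phi(t)}{t\log^{d-1}t}=0.\tag{1.4}$$
Fix also a noise variable $V$, independent of $X$, with mean 0 and $Ee^{c|V|}<\infty$ for some $c>0$. The choice $V=0$ is allowed. In the *regression model*, $X$ is uniform and $Y=h(X)+V$.

THEOREM 1.1. *There is an integrable $h\ge0$ with $\int\Phi(h)<\infty$ such that, in the regression model, CART almost surely satisfies*
$$\|Q^{(N)}\|\to0,\qquad \limsup\hat h_N(X)=\limsup h_N(X)=\infty.$$
*If (1.3) holds, $h$ can be chosen so that also $\hat h_N(X)-h_N(X)\to0$ almost surely.*

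The divergence is typical in the sense of category, as in [11, Theorem 1.3].

THEOREM 1.2. *Let $0\le\beta<d-1$. For all $h$ outside a set of the first category in the Orlicz space $L\log^\beta L$, the sequences $\hat h_N(X)$ and $h_N(X)$ given by CART in the regression model almost surely have upper limit $+\infty$ and lower limit $-\infty$.*

The next theorem concerns classification. Olshen [11, Corollary 1.4] made the probability of convergence to the Bayes rule smaller than any given $\varepsilon$, using his specially built partitions. For CART it can be zero.

THEOREM 1.3. *There is a distribution with $Y\in\{0,1\}$, for which $X$ has a density $p\ge1/2$ with $\int\Phi(p)<\infty$, such that CART almost surely satisfies*
$$\|Q^{(N)}\|\to0,\quad \sup_x|\hat h_N(x)-h_N(x)|\to0,\quad \liminf\hat h_N(X)=0,\quad \limsup\hat h_N(X)=1.$$
*The majority vote $d_N$ is Bayes-risk consistent, but $P(d_N(X)\text{ converges})=0$.*

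Condition (1.4) cannot be weakened, as the following converse shows.

THEOREM 1.4. *Let $Q^{(N)}$ be any partitions into boxes, possibly data dependent. Suppose that almost surely each box eventually holds at least $k_N$ observations and $\operatorname{diam}B^{(N)}(X)\to0$. Then $\hat h_N(X)\to h(X)$ almost surely in each of these cases:*

(a) *$Y$ is bounded and the density of $X$ is in $L\log^{d-1}L$;*

(b) *$X$ is uniform, (1.3) holds, each box holds fewer than $2k_N$ observations, and $Y\in L\log^{d-1}L$;*

(c) *$X$ is uniform, (1.3) holds, and $Y\in L\log^dL$.*

*The condition in (c) is also sharp. Let $k_N=\lceil N^\alpha\rceil$ with $0<\alpha<1$, and let $Y\ge0$ be integrable, independent of the uniform $X$, and not in $L\log^dL$. Then there are nonrandom tree partitions that satisfy the hypotheses on counts and diameters and have $\limsup\hat h_N(X)=\infty$ almost surely.*

Part (a) combines known facts and is included for comparison. When (1.3) fails, the threshold for the bias term is still $L\log^{d-1}L$, but we do not determine the moment condition needed for the variance term. Our counterexamples concern unpruned trees.

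## 2. Greedy cuts and the differentiation of integrals

Run on the true distribution with no constraint on leaf size, the greedy rule gives nested partitions, and the martingale theorem applies. A counterexample must therefore make the tree change with $N$. Ours uses the ratio
$$\omega_N=k_N/N,$$
which CART will be made to convert into the shape of a leaf.

We use the theorem of Jessen, Marcinkiewicz and Zygmund [9]. If $f\in L\log^{d-1}L$, then for almost every $x$ the averages of $f$ over boxes containing $x$ tend to $f(x)$ as the diameter tends to 0. Moreover [5, 6], the supremum $\mathcal Mf(x)$ of the averages of $|f|$ over boxes containing $x$ satisfies
$$\lambda(\mathcal Mf>t)\le C_d\int\frac{|f|}t\log^{d-1}\Big(e+\frac{|f|}t\Big).\tag{2.1}$$

Write $\ell_N=(\log N)/N$, $\nu=(F,\mu)$ and $\hat\nu_N=(\hat F_N,\hat\mu_N)$, with the maximum norm on $\mathbb R^2$. The first lemma is a standard deviation bound.

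LEMMA 2.1. *Let $Z\ge0$ be a function of $(X,Y)$ with $E(Z^j\mid X)\le j!\,b^{j-1}w(X)$ for $j\ge1$, where $0\le w\le b$. For $N\ge2$, with probability at least $1-N^{-2}$, every box $B$ satisfies*
$$\Big|\frac1N\sum_{n\le N}Z_n1_B(X_n)-EZ1_B(X)\Big|\le C_d\Big\{\Big(b\ell_N\int_Bw\,dF\Big)^{1/2}+b\ell_N\Big\}.$$

PROOF. Divide each axis into $N$ intervals of equal marginal mass under $w\,dF$. Apply Bernstein's inequality to the at most $(N+1)^{2d}$ boxes with these endpoints. Every box lies between two of them whose $w\,dF$ masses differ by at most $2db/N$. □

Suppose $Y$ is bounded, or is a bounded function of $X$ plus $V$. Applying the lemma to $1$, $Y^+$ and $Y^-$ shows that almost surely, uniformly over boxes with at least $k_N$ observations,
$$|\hat\nu_N(B)-\nu(B)|=O\big(\sqrt{(\log N)/k_N}\big)F(B).\tag{2.2}$$
The assertion about $\hat F_N$ holds for any $Y$.

A *grid* is a finite family of hyperplanes perpendicular to the axes, including the faces of $\mathcal U$. It divides $\mathcal U$ into *cells*. A *grid box* is a box that is a union of cells. A *slab* of a box is the part between two hyperplanes perpendicular to the same axis. A *step pair* is a function $u=(p,g)$, constant on the cells of a grid, with $p>0$. We regard it as the density of a pair $(F,\mu)$. A sample is *$\ell$-close* to $u$ if
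$$\Big|\hat\nu_N(B)-\int_Bu\Big|\le\sqrt{\ell\lambda(B)}+\ell\quad\text{for every box }B.$$

For a pair $(F,\mu)$, empirical or not, call $F(B)$ the *mass* of $B$ and $\bar y(B)=\mu(B)/F(B)$ its *mean*. The *score* $D\ge0$ of a cut of $R$ into $R_1,R_2$ is given by
$$D^2=\frac{F(R_1)F(R_2)}{F(R)}\big(\bar y(R_1)-\bar y(R_2)\big)^2=\sum_{i=1}^2\frac{\mu(R_i)^2}{F(R_i)}-\frac{\mu(R)^2}{F(R)}.\tag{2.3}$$
CART maximizes the empirical score. The score is a seminorm in $\mu$ and is unchanged by adding a multiple of $F$ to $\mu$. For $u=(1,g)$ it is at most $\|g\|_2$. If both children of an admissible cut satisfy $|\hat\mu_N|\le C\hat F_N+O(\ell)$, and the smaller has empirical mass $y$, then the empirical score obeys
$$D\le2C\sqrt y+O(\ell/\sqrt{\omega_N}).\tag{2.4}$$

Part (i) of the next lemma is the nearest-centroid condition of least squares quantization [7].

LEMMA 2.2. (i) *Suppose the cut $(R_1,R_2)$ scores at least as much as the parallel cut $(R_1\setminus E,R_2\cup E)$, where $F(E)>0$. Then*
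$$|\bar y(E)-\bar y(R_1)|\le|\bar y(E)-\bar y(R_2)|,$$
*with strict inequality if the first cut scores more.*

(ii) *For a step pair, if the scores of the cuts of a box in one direction are not all zero, their maximum is attained only on grid hyperplanes.*

PROOF. We have $\mu(B)^2/F(B)=\max_c\{2c\mu(B)-c^2F(B)\}$. Use $c=\bar y(R_1)$ and $c=\bar y(R_2)$ for the new children. This shows that moving $E$ increases $D^2$ by at least
$$F(E)\{(\bar y(E)-\bar y(R_1))^2-(\bar y(E)-\bar y(R_2))^2\},$$
which gives (i).

For (ii), put $y=F(R_1)/F(R)$. The score is proportional to $|\mu(R_1)-y\mu(R)|/\sqrt{y(1-y)}$. Between grid hyperplanes the numerator is convex in $y$ and the denominator is strictly concave. So a positive maximum cannot occur strictly between them. □

LEMMA 2.3. *Let $u$ be a step pair and $R$ a grid box with a cut of positive score. There is $\theta>0$ with the following property. Take samples of sizes $N\to\infty$, and numbers $\ell>0$ with $\ell^2=o(\omega_N)$, such that uniformly in $B$:*

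(a) *$|\hat\nu_N(B)-\int_Bu|\le\theta\lambda(B)+O(\ell)$ for slabs $B$ of $R$ with at least one of their two bounding hyperplanes in the grid;*

(b) *$\hat\nu_N(B)=O(\ell)$ for boxes lying within distance $O(\ell)$ of a grid hyperplane.*

*If CART has a node $\hat R$ whose faces are within $O(\ell)$ of those of $R$, it cuts $\hat R$ within $O(\ell)$ of a cut of $R$ that is optimal for $u$.*

PROOF. By (b), the bound in (a) remains true when $\hat\nu_N$ is evaluated on the corresponding slab of $\hat R$. If $\theta\le\frac12\inf p$, then (2.4) applies with $C$ depending only on $u$. So cuts with a small child have small scores. Cuts whose children have mass above a fixed positive level are eventually admissible. Their masses, means and scores agree with those for $u$ up to $O(\theta)+o(1)$.

By Lemma 2.2(ii), $u$ has finitely many optimal cuts. Taking $\theta$ small therefore puts the chosen cut, and its child means, as near as we wish to those of an optimal cut.

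Let $E$ be the slab of $\hat R$ between these two cuts. Apply the strict form of Lemma 2.2(i) to $u$. The mean for $u$ of a thin slab adjacent to the optimal cut is nearer, by a fixed margin, to the mean of its own child than to that of the other child. If $\lambda(E)/\ell\to\infty$ along a subsequence, the empirical mean of $E$ is within $O(\theta)+o(1)$ of this slab mean. But the chosen cut assigns $E$ to the other child. For small $\theta$, this contradicts Lemma 2.2(i) for the sample. □

The next lemma is the basic construction. Its boxes $L_s$ form the staircase used by Bohr and Saks [12]: many boxes of nearly equal volume share a small set $S$. The new ingredient is the function $\phi$, which makes the greedy rule select each box at a suitable leaf size.

LEMMA 2.4. *Fix $0\le\xi_0<1$ and $\kappa_0\ge1$. Let $H$ be large, and put*
$$m=\lfloor(\log_2H)/(2d-2)\rfloor,\qquad \mathcal S=\{m+1,\dots,2m\}^{d-1}.$$
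*For all sufficiently small $v>0$ there are step functions $\sigma,\phi$ on $\mathcal U$, a box $S$ of volume $v/H$, and, for $s\in\mathcal S$, numbers $v_s\in[v,(1+1/m)v)$ and boxes $L_s$, with these properties.*

(i) *$|\sigma-H1_S|\le2/m$, $\|\sigma\|_1=4v$, and $\sigma$ integrates to 0 over every slab of $\mathcal U$.*

(ii) *As $v\to0$, $\|\phi\|_\infty\to0$. Both $\|\phi\|_2$ and the supremum norm of the $x_2$-marginal of $\phi$ are $o(v^{2/3})$.*

(iii) *The interiors of the $L_s$ contain the closures of pairwise disjoint boxes $L_s'$, each of volume at least $2^{-d}(1-\xi_0)v$.*

(iv) *Let $\kappa_0^{-1}\le|\kappa|\le\kappa_0$. For the pair $(1+\xi_0\sigma,\ \kappa\sigma+\phi)$, allow only cuts whose children have mass at least $v_s$. Then a chain of uniquely optimal cuts, of boxes with mass greater than $2v_s$, leads from $\mathcal U$ to $L_s$. This box has mass $v_s$ and mean $\kappa v/v_s$.*

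PROOF. Asymptotic statements refer to $v\to0$ with $H$ fixed. Write $t=x_1$, $s=(s_2,\dots,s_d)$ and $J_s=\prod_{a=2}^d(0,2^{-s_a}]$. Let $W\subset(0,1]^{d-1}$ be the cube of volume $1/(mH)$ with a vertex at the origin. It lies in every $J_s$. Put $S=(\frac12,\frac12+mv]\times W$ and
$$\sigma=\Big(\frac1m1_{(1/2,\,1/2+mv]}(t)-4v1_{(1/4,\,1/2]}(t)\Big)\Big(mH1_W(x_2,\dots,x_d)-2\cdot1_{\{x_2>1/2\}}\Big).$$
Each factor has integral zero, and (i) follows. Choose distinct $v_s$ in the stated interval and set
$$L_s=\Big(\frac12,\ \frac12+\frac{v_s-\xi_0v}{\lambda(J_s)}\Big]\times J_s.$$
The parts of these boxes on which $x_a>2^{-s_a-1}$ for all $a\ge2$ are disjoint. Shrinking them slightly gives (iii).

*Definition of $\phi$.* Let $G$ be the piecewise linear interpolant of $\sqrt{y(1-y)}$ at $0,2^{-2m},2^{-2m+1},\dots,2^{-m-1},1$. Let $G_i$ be its interpolant at $0,2^{-i},1$. Fix $\tau>0$ with
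$$(d-1)\tau\le1/8,\qquad \tau\int_0^1G'^2<1/8.$$
Put $t_a=(a-2)\tau$ and $T_a=(t_a,t_{a+1}]$. For $2\le a\le d+1$ define
$$R_{a,s}=(t_a,1]\times\prod_{2\le b<a}(0,2^{-s_b}]\times(0,1]^{d+1-a}.$$
Its cross section has volume $A_{a,s}=\prod_{2\le b<a}2^{-s_b}$. For fixed $a$, the numbers $w_{a,s}=v_s/A_{a,s}$ are distinct, because the $v_s$ are distinct points of $[v,2v)$. They are at least $v$ and are $O(v)$.

For $2\le a\le d$, let $\Gamma_a(t,y)$ interpolate linearly in $t$ between the values $G_{s_a}'(y)$ at $t=t_a+w_{a,s}$, $s\in\mathcal S$, and the value 0 at $t_a$ and $t_{a+1}$. Set $e_a=-\eta\,\partial_t\Gamma_a$, with $\eta>0$ so small that $|e_a|\le v$. Then
$$\int_0^1e_a(t,y)\,dy=0,\qquad\int_{t_a+w_{a,s}}^{t_{a+1}}e_a(t,y)\,dt=\eta G_{s_a}'(y).\tag{2.5}$$
Choose powers of $v$ satisfying $v^{2/3}\gg\alpha_2\gg\gamma_2\gg\dots\gg\alpha_d\gg\gamma_d\gg v$, and put
$$\phi=\sum_{a=2}^d\Big\{-\alpha_av^{-1/2}1_{(t_a,\,t_a+v]}(t)+\gamma_a1_{T_a}(t)\big(G'(x_a)+e_a(t,x_a)\big)\Big\}.$$
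Call the first term in braces the $a$th *bump*. Its $L^2$ norm is $\alpha_a$. Property (ii) follows.

Fix $s$ and write $R_a,A,w$ for $R_{a,s},A_{a,s},w_{a,s}$. We show that three cuts lead from $R_a$ to $R_{a+1}$. In the boxes involved, $\sigma$ affects only $t$-cuts in $(\frac14,\frac12+mv)$, and it changes their scores by $O(v)$. We may therefore compute with the pair $(1,\phi)$. Terms of index less than $a$ vanish on $R_a$.

*The first cut is at $t=t_a+w$.* This is the leftmost allowed $t$-cut. For cuts in $[t_a+w,t_{a+1}]$, the integrals of $\phi$ over the two children do not depend on the cut. The left integral is $-A\alpha_av^{1/2}$, and the right one is of smaller order. The left child has the smaller mass, so (2.3) is strictly decreasing on this interval. At its left endpoint the score is of exact order $\alpha_a$.

For all other allowed cuts, the $a$th bump contributes $O(\alpha_av^{1/2})$ to the score and the other terms contribute $O(\gamma_a)$. This proves the assertion. Pass to the right child.

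*The second cut is at $x_a=2^{-s_a}$.* The $a$th bump has been removed, and terms of larger index do not depend on $x_a$. By (2.5), the cut at $x_a=y$ has score
$$\gamma_a\Big(\frac A{1-t_a-w}\Big)^{1/2}\ \frac{(\tau-w)G(y)+\eta G_{s_a}(y)}{\sqrt{y(1-y)}}.$$
This has its unique maximum at $y=2^{-s_a}$, of exact order $\gamma_a$. For cuts in other directions the $a$th term integrates to zero, so their scores are $o(\gamma_a)$. Pass to the child $x_a\le2^{-s_a}$.

*The third cut is at $t=t_{a+1}$.* The scores divided by $\gamma_a$ converge uniformly to those of the pair $(1,1_{T_a}(t)G'(x_a))$ on $R_a\cap\{x_a\le2^{-s_a}\}$. For that pair the unique best $t$-cut is at $t_{a+1}$, with squared score
$$A\tau\Big(1-\frac\tau{1-t_a}\Big)(1-2^{-s_a})\ge A\tau/4.$$
Cuts in direction $a$ have squared score at most $2A\tau^2\int G'^2<A\tau/4$, and the remaining cuts score zero. Hence every optimal cut is a $t$-cut at $t_{a+1}+o(1)$. Its child means are $\gamma_a(\bar G+o(1))$ and $o(\gamma_a)$, where $\bar G=2^{s_a}G(2^{-s_a})>0$.

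A thin slab just to the left of $t_{a+1}$ has mean $\gamma_a(\bar G+o(1))$. One just to the right has mean at most 0, since bumps are negative. Lemma 2.2(i) therefore forces the cut to be exactly at $t_{a+1}$. Its right child is $R_{a+1}$.

*The last two cuts.* Starting from $R_2=\mathcal U$, we reach $R_{d+1}=(t_{d+1},1]\times J_s$, on which $\phi=0$. Here cuts in directions $a\ge2$ score zero, as do the $t$-cuts at $\frac14$ and $\frac12+mv$. By Lemma 2.2(ii) the unique best cut is $t=\frac12$.

On the child $R=(\frac12,1]\times J_s$ we have $\sigma=H1_S$. Cuts in directions $a\ge2$ score $O(v)$. The slab $t\le\frac12+mv$ has mass $mv\lambda(J_s)+\xi_0v<v$, because $H$ is large. So every allowed $t$-cut leaves $S$ in its left child, and it has squared score $\kappa^2v^2\{1/y-1/F(R)\}$, where $y$ is the mass of that child. This is largest at $y=v_s$, where it is of order $v$. The left child is then $L_s$. □

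## 3. Examples

To use Lemma 2.4 with a prescribed sequence $k_N$, we must make CART isolate many small copies of the construction.

Say that a step pair *resolves* its grid $\mathcal G$ if every grid box with more than one cell has a cut of positive score. An arbitrarily small change in $g$ achieves this, since one need only avoid the zeros of finitely many nonzero linear forms in the values of $g$.

To *prepare* a pair, first make it resolve $\mathcal G$. Then halve each cell in direction 1, and add a very small constant to $g$ on one half. Call the result $\tilde u$. If the constant is small enough, Lemma 2.2(ii) shows that the optimal cuts of a grid box of $\mathcal G$ with several cells still lie in $\mathcal G$. The optimal cut of a single cell halves it.

Declare some cells *active*, and let $n$ be even. Divide each half of each active cell into $n$ equal *stripes* in direction 2. Identify each stripe with $\mathcal U$ by increasing affine maps of the coordinates. On the $i$th stripe, add to $\tilde u$ the function
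$$p\,\big\{\sigma\xi\pm(-1)^i(0,\gamma+\phi)\big\}.\tag{3.1}$$
Here $p$ is the first coordinate of $\tilde u$ on the cell, $\xi=(\xi_0,\xi_1)$ is fixed, and the two halves take opposite signs. Call the result $u^{[n]}$.

The added function integrates to zero over every slab of a cell. For the $\sigma$ term this is Lemma 2.4(i). The other term cancels between the two halves for slabs in direction 2, and between consecutive stripes for other slabs.

We take $\sigma$ and $\phi$ from Lemma 2.4 and put $\gamma=v^{2/3}$. We take $v<1/2000$ so small that both norms in the second assertion of Lemma 2.4(ii) are at most $\gamma/100$. We also allow *plain* stripes, for which $\sigma=\phi=0$ and $\gamma>0$ is arbitrary.

LEMMA 3.1. *Let $\Lambda$ be half of an active cell, with mass $F(\Lambda)$ and mean $h_\Lambda$ under $\tilde u$. Put $\kappa=\xi_1-\xi_0h_\Lambda$. As $n\to\infty$, take any samples that are $\ell$-close to $u^{[n]}$, where*
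$$n\omega_N\le F(\Lambda)/1000,\qquad n\ell^2=o(\omega_N).$$

(i) *CART has a node with faces within $O(\ell)$ of those of $\Lambda$. It divides this node into $n$ nodes, one for each stripe. In the coordinates of their stripes, these tend uniformly to $\mathcal U$.*

(ii) *Suppose that the stripes are not plain, that $\kappa_0^{-1}\le|\kappa\pm\gamma\xi_0|\le\kappa_0$, and that $n\omega_N/F(\Lambda)\to v_s$. Then, uniformly over the copies of $L_s'$ in $\Lambda$,*
$$|\hat h_N(x)-h_\Lambda-\kappa|\le\gamma+|\kappa|/m+o(1).$$

PROOF. The function (3.1) is bounded uniformly in $n$ and has zero integral over slabs of cells. So the hypotheses of Lemma 2.3 hold for $\tilde u$ and each grid box of $\mathcal G$. Induction from the root gives a node $\hat\Lambda$ within $O(\ell)$ of $\Lambda$.

Rescale so that the stripes are unit cubes of mass 1, separated by integer values of $x_2$. Subtract $h_\Lambda$ from the responses. On successive stripes the pair is now $(1+\xi_0\sigma,\ \kappa\sigma\pm(\gamma+\phi))$, with alternating signs. Denote the corresponding measures by $\nu$. The hypotheses imply $n\ell\to0$, so uniformly over boxes $B$,
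$$|\hat\nu_N(B\cap\hat\Lambda)-\nu(B\cap\Lambda)|=o\big(1+\lambda(B\cap\Lambda)^{1/2}\big).\tag{3.2}$$
By (2.4) and $n\ell^2=o(\omega_N)$, there is $y_0>0$ such that admissible cuts with a child of mass below $y_0$ eventually score less than $\gamma/2$.

Fix a small $\eta>0$, much smaller than $y_0$. Consider a node obtained from $\hat\Lambda$ by restricting $x_2$ to an interval whose ends are within $\eta$ of integers at least two apart. Let $R$ be the union of the stripes between those integers. Compare a cut of the node, with child masses at least $y_0$, to the same cut of $R$. By (3.2), a child of mass $y$ has its mass changed by $O(\delta\sqrt y)$ and its mean by $O(\delta/\sqrt y)$, where $\delta=\eta+o(1)$. Thus the scores differ by $O(\delta)$.

The function $\sigma$ affects no cut of $R$, and the scores in $R$ satisfy three bounds.

- Cutting off the first stripe scores at least $0.99\gamma/\sqrt2$.
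- A cut in a direction other than 2 scores at most $\|\phi\|_2\le0.01\gamma$, since consecutive stripes cancel.
- An $x_2$-cut within $0.01$ of an end scores at most $0.21\gamma$.

So CART chooses an $x_2$-cut of positive score, at least $0.01$ from the ends of $R$. Its child means are at most $1.02\gamma$ in absolute value. The parent mean lies between them and is at most $0.35\gamma$ in absolute value. Their midpoint is therefore at most $0.7\gamma$ in absolute value.

Suppose the cut is farther than $\eta$ from every integer. The slabs of width $\eta$ on its two sides then have means of the same sign and of absolute value at least $0.98\gamma$. Both are strictly nearer to the same child mean. Moving the cut by $\eta$ in either direction is admissible, so this contradicts Lemma 2.2(i).

The cut is thus within $\eta$ of an interior integer, and the argument applies again to the children, with the same $\eta$. Since $\eta$ is arbitrary, (i) follows.

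For (ii), subtract $\pm\gamma$ from the responses on a stripe, and change their sign if necessary. The pair takes the form in Lemma 2.4(iv). By (i) and (3.2), the empirical measures on the corresponding node converge to it uniformly over boxes. The least admissible mass tends to $v_s$.

At a box of mass greater than $2v_s$, any limit of chosen cuts is allowed. It scores at least as much as every cut with both masses greater than $v_s$, and hence, by continuity, as much as every allowed cut. It is therefore the unique optimal cut. Following the chain gives a node that tends to $L_s$. This node is eventually a leaf, because its mass tends to $v_s<2v_s$, and it eventually contains $L_s'$. On the original scale its mean tends to a number within $\gamma$ of $h_\Lambda+\kappa v/v_s$. The argument applies to every sequence of stripes, which gives uniformity. □

One application of the lemma affects only a small fraction of the cube, so we repeat it. We treat two cases together.

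(R) A pair $(1,h)$ specifies the regression model. Here $\xi=(0,\xi_1)$ with $\xi_1\ne0$.

(B) A pair $(p,g)$ with $0<g<p$ and $\int p=1$ specifies the model in which $X$ has density $p$, $Y\in\{0,1\}$ and $h=g/p$. Here $0<\xi_0<1$ and $\xi_1\in\{0,\xi_0\}$.

PROPOSITION 3.2. *In either case, let $u_0=(p_0,p_0h_0)$ be a step pair, $\mathcal Z$ a finite union of boxes, and $0<\varepsilon<1$. There are $C$ and $H_0$ such that, for all $H\ge H_0$, $N_0\ge1$ and $\zeta>0$, there is a step pair $u^*=u_0+\rho+q\xi$ of the same type with these properties.*

(i) *$|\rho|\le\varepsilon$, $0\le q\le CH$, $q=0$ on $\mathcal Z$, and $\lambda(q>0)\le C/(H\log^{d-1}H)$.*

(ii) *Every box $B$ satisfies $|\int_B(u^*-u_0)|\le\zeta$ and $\int_Bq\le C\lambda(B)/\log^{d-1}H+\zeta$.*

(iii) *Under every model of the same type in some $L^1$ neighborhood of $u^*$, the following has probability at least $1-\varepsilon$. For every $x$ outside a fixed set of measure at most $\lambda(\mathcal Z)+\varepsilon$, there is $N\ge N_0$ for which $\hat h_N(x)$ and $h_N(x)$ are both within $\varepsilon$ of $(1-\xi_0)h_0(x)+\xi_1$.*

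*In case* (R), *$C$ and $H_0$ depend on $u_0$ only through a bound for $|h_0|$.*

PROOF. Choose $\varepsilon'\le\varepsilon/2$ so small that every value $(p,g)$ within $2\varepsilon'$ of $u_0(x)$ has the following properties:

- $p\ge p_0(x)/2$ and $|g/p-h_0(x)|\le\varepsilon/4$;
- $|\xi_1-\xi_0g/p|$ is bounded away from zero;
- in case (B), $0<g<p$.

Choose $\kappa_0$ so that $2/\kappa_0\le|\xi_1-\xi_0g/p|\le\kappa_0/2$ for these values. Take $H$ large and then $v$ small. Put
$$M=m^{d-1},\qquad\pi=2^{-d}(1-\xi_0)Mv,\qquad j_*=\lceil\pi^{-1}\log(2/\varepsilon)\rceil.$$
Then $j_*v\le C/M$.

*Construction.* We define $u_1,\dots,u_{j_*}=u^*$. At stage $j$, take a fine grid that refines the earlier ones. We require that $u_{j-1}$ be constant on its cells, and that $\mathcal Z$ and all earlier copies of the $L_s'$ be unions of cells. A cell is active if it misses $\mathcal Z$ and $|u_i-u_0|\le\varepsilon'$ on it for all $i<j$. Prepare $u_{j-1}$, changing it by at most $v^2$. Then add (3.1), with $n=n_j$, to obtain $u_j$. The grids and the $n_j$ are specified below. The following bounds do not depend on them.

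The $\sigma$ terms have total $L^1$ norm at most $Cj_*v\le C/M$. The terms containing $\gamma+\phi$ are orthogonal in $L^2$, since each has mean zero on the cells on which its predecessors are constant. Their sum has squared norm $O(j_*v^{4/3})$, which tends to 0 with $v$. The preparations total at most $j_*v^2$. Thus $\|u^*-u_0\|_1\le C/M$ for small $v$.

A point outside $\mathcal Z$ that ever becomes inactive has $|u^*-u_0|>\varepsilon'/2$. For large $H$, such points have measure at most $\varepsilon/2$. At each stage the copies of the $L_s'$ cover a fraction at least $\pi$ of every active cell. Points that are always active and never covered have measure at most $(1-\pi)^{j_*}\le\varepsilon/2$. So the uncovered set has measure at most $\lambda(\mathcal Z)+\varepsilon$.

Consider the last stage at which a point is active. Set $q=pH$ if the point lies in a copy of $S$ at that stage, with $p$ as in (3.1). Set $q=0$ otherwise. By Lemma 2.4(i) and (ii), the remainder satisfies $|\rho|\le2\varepsilon'$. Also $\lambda(q>0)\le j_*v/H$. This proves (i). The integral of the first coordinate is unchanged. In case (B), adding $q\xi$ preserves $0<g<p$. So $u^*$ has the required type.

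On each cell of the first grid, the mean of $q$ is at most $C/M$. On each cell of the $j$th grid, all additions (3.1) from stage $j$ onward have mean zero. A box differs from a union of cells by a set whose measure tends to zero with the mesh. Fine grids and sufficiently small preparations therefore give (ii). They also make $\sup_B|\int_B(u^*-u_j)|$ smaller than any number prescribed at the end of stage $j$.

*Choice of sample sizes.* We know in advance that $|u^*|\le CH$. Hence there is $K\ge1$, independent of the grids and the $n_j$, with the following property. For each $N$, under any model sufficiently near $u^*$ in $L^1$, the sample is $K\ell_N$-close to $u^*$ with probability at least $1-4N^{-2}$. In case (B) this follows directly from Lemma 2.1. In case (R), write $u^*=(1,h^*)$. Apply that lemma to $h^*(X)+V$, and Markov's inequality to $N^{-1}\sum_{n\le N}|h-h^*|(X_n)$.

For each active half $\Lambda$ at stage $j$ and each $s$, let $N$ be the first integer with $\omega_N\le v_sF(\Lambda)/n_j$. Since $k_N$ is nondecreasing, $\omega_N\ge(1-1/N)\omega_{N-1}$. Hence $N\to\infty$ and $n_j\omega_N/F(\Lambda)\to v_s$ as $n_j\to\infty$. By (1.2), Lemma 3.1 applies with $\ell=2K\ell_N$.

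Fix $n_j$ so large that these finitely many $N$ exceed $N_0$, and that every sample of such a size that is $2K\ell_N$-close to $u_j$ satisfies
$$|\hat h_N(x)-(1-\xi_0)h_0(x)-\xi_1|\le\varepsilon/2$$
on the corresponding copies of $L_s'$. Require of the later stages that $|\int_B(u^*-u_j)|\le\ell_N$ for all these $N$ and all boxes $B$. Then $K\ell_N$-closeness to $u^*$ suffices.

Only finitely many sample sizes are used. So, in a small enough neighborhood of $u^*$, all these samples are close with probability at least $1-4\sum_{N\ge N_0}N^{-2}$. Closeness also gives $|\hat h_N-h_N|=O(\sqrt{(\log N)/k_N})$, with a constant independent of $N_0$. Enlarging $N_0$ at the outset proves (iii). □

## 4. Applications to regression and classification

We begin with the converse, whose main inequality is needed again for the variance term in Theorem 1.1.

Let $B$ be a box containing $x$, and let $2^j\le N<2^{j+1}$. Define $\mathbf i=(i_1,\dots,i_d)$ by requiring that the $a$th side of $B$ have length in $(2^{-i_a-1},2^{-i_a}]$. Call $(j,\mathbf i)$ the *type* of $(N,B)$, and put $r=j-\sum i_a$. Then $2^{r-d}\le N\lambda(B)\le2^{r+1}$, and
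$$B\subset R_{\mathbf i}(x)=\{y:|y_a-x_a|\le2^{-i_a}\text{ for all }a\}.$$
Under (1.3), the following counts hold for each $r$.

- The condition $\lambda(B)\ge\omega_N/2$ forces $j=O(1+|r|)$, and so allows $O(1+|r|^d)$ types.
- The condition $\omega_N/2\le\lambda(B)\le4\omega_N$ allows boundedly many $j$, and so $O(1+|r|^{d-1})$ types.

Fix a type, $0<\delta<1$, and a function $Z$ of $(X,Y)$. Put $Z'=Z1_{\{|Z|\le2^r\}}$. Let $\mathcal E$ be the event that, for some $N<2^{j+1}$ and some box $B\subset R_{\mathbf i}(X)$,
$$\Big|\sum_{n\le N}Z_n1_B(X_n)-N\int_BE(Z'\mid X=y)\,dy\Big|>\delta2^r.$$
For uniform $X$ we claim that
$$P(\mathcal E)\le C_d\,\delta^{-2}E\min(2^{-r}Z^2,2^r).\tag{4.1}$$

To see this, condition on $X=x$. Boxes form a Vapnik–Chervonenkis class. By [13, Theorem 2.14.1], the supremum over $B\subset R_{\mathbf i}(x)$ of the absolute centered sum of $N$ terms $Z_n'1_B(X_n)$ has second moment at most $C_dN\,E\,Z_1'^21_{R_{\mathbf i}(x)}(X_1)$. Doob's inequality gives the same bound, up to a constant, for the maximum over partial sums. Apply Chebyshev's inequality, and add the probability that some $n<2^{j+1}$ has $X_n\in R_{\mathbf i}(x)$ and $|Z_n|>2^r$. Integration over $x$ gives (4.1), because $\int1_{R_{\mathbf i}(x)}(y)\,dx\le2^{d+r-j}$.

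PROOF OF THEOREM 1.4. In (a), the variance term tends to zero by (2.2). The bias term does so by the differentiation theorem, applied to the densities of $F$ and $\mu$.

In (b) take $\beta=d-1$, and in (c) take $\beta=d$. Then
$$\sum_{r\ge1}r^\beta E\min(2^{-r}Y^2,2^r)\le C+C\,E|Y|\log^\beta(e+|Y|)<\infty.$$
By (2.2), the counts of types apply to $B=B^{(N)}(X)$ for large $N$. By (4.1), for each $\delta$ almost surely only finitely many of the corresponding events occur with $Z=Y$.

The truncation changes $\mu(B)/\lambda(B)$ by at most $\mathcal Mw_r(X)$, where $w_r(x)=E(|Y|1_{\{|Y|>2^r\}}\mid X=x)$. By Jensen's inequality $w_0\in L\log^{d-1}L$. So (2.1) and dominated convergence give $\mathcal Mw_r\downarrow0$ almost everywhere. Hence $\hat\mu_N(B)-\mu(B)=o(\lambda(B))$ almost surely. Since $\hat F_N(B)/\lambda(B)\to1$ and $h_N(X)\to h(X)$, consistency follows.

For the last assertion, fix $c>0$ with $\alpha(1+dc)<1$. List the types for which $cr/2\le i_a\le cr$ for all $a$. For large $j$ there are between 1 and $2^j$ of them. As $N$ runs through $[2^j,2^{j+1})$, let $Q^{(N)}$ run through the dyadic grids with sides $2^{-i_a}$ for these types. The mesh tends to zero. The expected counts are at least $2^r\ge2^{j/(1+dc)}$. By Lemma 2.1, every cell eventually holds between $k_N$ and $2^{r+2}$ observations.

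Fix $x$ and $T>0$. For $2^{j-1}\le n<2^j$, let $\mathcal A_n$ be the event that some listed type $(j,\mathbf i)$ has the following two properties: $Y_n>T2^r$, and for every $a$ the $a$th coordinates of $X_n$ and $x$ first differ in binary digit $i_a+1$. Different $\mathbf i$ give disjoint events. Thus, for some $c'>0$ and $r_0$,
$$\sum_nP(\mathcal A_n)\ge c'\sum_{r\ge r_0}r^d2^rP(Y>T2^r)=\infty.$$
The $\mathcal A_n$ are independent, so infinitely many occur. Hence $\limsup\hat h_N(x)\ge T/4$ almost surely, for every $T$. □

The series above with $\beta=d-1$ diverges for the functions of Theorem 1.1. To control their variance term we use plain stripes, which restrict the shapes of leaves at the critical sample sizes.

LEMMA 4.1. *Assume (1.3) and case* (R). *For all large $H$, properties* (i) *and* (iii) *of Proposition 3.2 can be obtained together with the following one. Under every model in the neighborhood, outside an event of probability at most $\varepsilon$, the leaf $B=B^{(N)}(X)$ satisfies*
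$$\Big|\xi_1\int_Bq\,d(\hat F_N-\lambda)\Big|\le\varepsilon\lambda(B)\tag{4.2}$$
*for all $N$ with $\omega_N/2\le\lambda(B)\le4\omega_N$.*

PROOF. Fix a large $T$ and let $H\to\infty$. Call $N$ *critical* if $H/T\le k_N\le TH$. If there are critical sizes, let $N_1$ be the least, and put $\omega=H/N_1$. By (1.3), critical sizes satisfy $N\asymp N_1$, $\omega_N\asymp\omega$ and $\log N=O(\log H)$.

If $\omega\le\log^{-4}H$, prepare $u_0$ and give every half cell $n\sim1/(\omega\log^3H)$ plain stripes. Choose the preparation and $\gamma$ independently of $H$, so that $u_0$ changes by at most $\varepsilon/2$. In all other cases leave $u_0$ alone and put $n=1$. Call the result $u_0'$. Apply Proposition 3.2 to $u_0'$ with $\varepsilon/2$, choosing $\zeta\le1/(HN)$ for all $N$ with $k_N\le TH$. This is legitimate because $C$ and $H_0$ do not depend on $n$.

Suppose stripes were added. Apply Lemma 2.1 with $Z=q(X)$, $w=q$ and $b=CH$, and separately to the rest of $h^*(X)+V$. Together with Proposition 3.2(ii), it shows that all critical samples are $O(\omega\log H)$-close to $u_0'$ with probability tending to 1. This remains true in a small enough neighborhood of $u^*$. By Lemma 3.1(i), every leaf then has $x_2$-side at most $2/n$.

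With or without stripes, $1/(n\omega)=O(\log^4H)$. Hence, outside an event of probability $o(1)$, the leaves at critical sizes have types in a fixed set of cardinality $O((\log\log H)^{d-1})$.

Now use (4.1) with $Z=q(X)$ and a small fixed $\delta$. The bound for one type is
$$\frac{C\min(2^{-r}H^2,2^r)}{H\log^{d-1}H}.$$
Its sum over the critical types tends to zero. Noncritical sizes have $2^r\le2^{d+2}H/T$ or $2^r\ge TH/4$. For $H\ge T$, their types contribute at most $C/T$, with $C$ independent of $T$.

Truncation has no effect when $k_N>TH$, provided $T$ is large. At other sizes its effect is at most $\int_Bq=o(\lambda(B))$, by Proposition 3.2(ii). Choosing first $\delta$, then $T$, then $H$ proves (4.2). □

PROOF OF THEOREMS 1.1 AND 1.3. For Theorem 1.1, start from $u_1=(1,1)$ and put $\xi^{(l)}=(0,l)$. For Theorem 1.3, start from $u_1=(1,\frac12)$, and let $\xi^{(l)}$ be $(1-2^{-l})(1,1)$ for even $l$ and $(1-2^{-l})(1,0)$ for odd $l$. Let $\mathcal G_1$ be the grid with one cell.

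*Construction.* Suppose $u_l$ resolves $\mathcal G_l$. Let $\theta_l\le1$ serve in Lemma 2.3 for all its grid boxes with several cells, and let $c_l$ be the least volume of a cell. Choose
$$\varepsilon_l\le2^{-l}\min_{i\le l}c_i\theta_i/100.$$
Also take $\varepsilon_l$ less than $2^{-l-3}$ times the radius of each neighborhood obtained at an earlier step. Let $\mathcal Z_l$ consist of the points within $\eta_l$ of a hyperplane of $\mathcal G_l$, where $\eta_l\in(0,1)$ is so small that $\lambda(\mathcal Z_l)\le\varepsilon_l$.

Apply Proposition 3.2 to $u_l,\xi^{(l)},\mathcal Z_l,\varepsilon_l$ with $N_0=l$. In case (R) under (1.3), use Lemma 4.1 instead. We have $|u^*|+1\le C_lH$, with $C_l$ independent of $H$. By property (i) and (1.4), we can choose $H=H_l$ so that
$$|\xi^{(l)}|\int q_l\le2^{-l}\varepsilon_l\eta_l,\qquad\{1+\Phi(C_lH_l)\}\,\lambda(q_l>0)\le2^{-l}.\tag{4.3}$$

Refine $\mathcal G_l$ to a grid $\mathcal G_{l+1}$ for $u^*$ whose cells have diameter at most $1/l$. Perturb $u^*$ to a pair $u_{l+1}$ that resolves it. Keep the perturbation below $\varepsilon_l$ and below half the radius of the new neighborhood. Then
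$$u_{l+1}=u_l+\rho_l+q_l\xi^{(l)},\qquad|\rho_l|\le2\varepsilon_l.$$
The $u_l$ converge in $L^1$ to a model $u$ that lies in all the neighborhoods. We have $h\ge\frac12$ in case (R) and $p\ge\frac12$ in case (B).

*Integrability and divergence.* Almost every $x$ has $q_l(x)>0$ for only finitely many $l$. If $l$ is the last such index, then $|u(x)|\le C_lH_l$. If there is none, then $|u(x)|\le2$. So (4.3) gives $\int\Phi(|u|)<\infty$. Proposition 3.2(iii), the Borel–Cantelli lemma and Fubini's theorem give the asserted upper and lower limits.

*The mesh.* Fix $i$, and let $B$ be a box lying within distance $t$ of a hyperplane of $\mathcal G_i$. For $l\ge i$, the function $q_l$ vanishes on $B$ unless $t\ge\eta_l$. By (4.3), $|\xi^{(l)}|\int_Bq_l\le\varepsilon_lt$. Hence
$$\int_B|u-u_i|\le5t\sum_{l\ge i}\varepsilon_l\le c_i\theta_it/20.$$
In case (B), Lemma 2.1 now shows that almost surely, uniformly in $B$ and $t$,
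$$\Big|\hat\nu_N(B)-\int_Bu_i\Big|\le c_i\theta_it+O(\ell_N).\tag{4.4}$$

In case (R), use the maximal ergodic inequality $P(\sup_N\int q\,d\hat F_N>y)\le y^{-1}\int q$. With (4.3), it shows that almost surely there is $l_0\ge i$ such that
$$|\xi^{(l)}|\sup_N\int q_l\,d\hat F_N\le\varepsilon_l\eta_l\qquad(l\ge l_0).$$
These $q_l$ contribute at most $t\sum_{l\ge i}\varepsilon_l$ to $\hat\mu_N(B)$. The rest of $h$ is bounded, and Lemma 2.1 applies to it for each possible $l_0$. So (4.4) holds in this case too.

A slab of thickness $t$ in a grid box has volume at least $c_it$. Therefore (4.4) gives both hypotheses of Lemma 2.3. By induction from the root, for large $N$ the tree contains a partition into nodes within $O(\ell_N)$ of the cells of $\mathcal G_i$. Since $i$ is arbitrary, $\|Q^{(N)}\|\to0$ almost surely.

*The variance term in Theorem 1.1.* Assume (1.3) and write $B=B^{(N)}(X)$. By (2.2), eventually $\omega_N/2\le\lambda(B)\le4\omega_N$. Almost surely (4.2) holds for $q_l$ and $\varepsilon_l$ for all large $l$. Sum it over $l\ge l_0$, apply (2.2) to the rest of the response, and let $l_0\to\infty$. This gives $\hat\mu_N(B)-\mu(B)=o(\lambda(B))$.

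Now
$$\hat h_N(X)-h_N(X)=\frac{\hat\mu_N(B)-\mu(B)}{\hat F_N(B)}+h_N(X)\Big(\frac{\lambda(B)}{\hat F_N(B)}-1\Big).$$
By (2.2) and (1.3), the last factor is $O(N^{-c})$ for some $c>0$. The function
$$x\mapsto\sum_{\mathbf i}\Big(1+\sum_ai_a\Big)^{-d-1}2^{\sum_ai_a}\int_{R_{\mathbf i}(x)\cap\,\mathcal U}|h|$$
is integrable, so $h_N(X)=O(\log^{d+1}N)$ almost surely. The variance term therefore tends to zero.

*The remaining assertions of Theorem 1.3.* The variance term tends to zero uniformly by (2.2). Averaging over a partition is a contraction of $L^1(F)$, and continuous functions are dense in that space. The vanishing mesh therefore gives $\int|h_N-h|\,dF\to0$. The excess risk of $d_N$ is at most $2\int|\hat h_N-h|\,dF$, which tends to zero almost surely and in mean. Yet $d_N(X)$ almost surely takes each label infinitely often. □

PROOF OF THEOREM 1.2. For $l\ge1$ and either choice of sign, consider the $h\in L\log^\beta L$ for which
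$$P\big(\pm\hat h_N(X)>l\text{ and }\pm h_N(X)>l\text{ for some }N\ge l\big)\ge1-2^{-l}.$$
Let $\mathcal O_l^\pm$ be the interior of this set. Given a step function $h_0$, apply Proposition 3.2 with $\mathcal Z$ empty, $N_0=l$, $\varepsilon$ small and $\xi_1=\pm(l+1+\sup|h_0|)$. The Orlicz norm dominates a multiple of the $L^1$ norm, so $h^*\in\mathcal O_l^\pm$.

The indicator of a set of measure $y$ has Orlicz norm $O(y\log^\beta(e/y))$. By property (i), the norm of $q$ is $O(\log^{\beta-d+1}H)$, which tends to zero as $H\to\infty$. So $h^*$ can be taken arbitrarily near $h_0$. Since step functions are dense, each $\mathcal O_l^\pm$ is dense. The complement of their intersection is of the first category, and on the intersection the Borel–Cantelli lemma gives the conclusion. □
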